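\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{cora}{Corollary A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{On the cyclic locus of a Hitchin component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labourie asked for a geometric description of the Hitchin representations that arise from cyclic Higgs bundles. We give a spectral description for every classical group and for $\mathrm G_2$. For symplectic and odd orthogonal Hitchin representations, we bound the harmonic map energy by the largest real eigenvalue of a twisted Laplace or Dirac operator, and we prove that equality is attained exactly on the cyclic locus. For $\mathrm{PSL}(2m+1,\R)$, the cyclic locus is recovered from one connected component of the equality set.
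\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a closed oriented surface with Euler characteristic $\chi<0$ and fundamental group $\Gamma$. Write $n=2m+1$, where $m$ is an integer or a half-integer. We consider the following subgroups $G$ of $\mathrm{PSL}(n,\R)$, with Coxeter numbers $r$:
\[
\mathrm{PSL}(n,\R),\ r=n;\qquad \mathrm{PSp}(n,\R),\ n\text{ even},\ r=n;\qquad \mathrm{SO}_0(m,m+1),\ n\text{ odd},\ r=n-1.
\]
We always assume that $G$ has rank at least $2$. A representation $\rho:\Gamma\to G$ is Hitchin if it can be deformed in $G$ to the composition of a Fuchsian representation with the irreducible representation of $\mathrm{PSL}(2,\R)$. Each Riemann surface structure $X$ on $S$ determines a $\rho$-equivariant harmonic map from $\tilde X$ to the symmetric space, and hence a Higgs field $\phi$. By Hitchin \cite{Hi}, the invariant polynomials of $\phi$ parametrize the space of such representations.

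\begin{defn}
A Hitchin representation $\rho:\Gamma\to G$ is \emph{cyclic over $X$} if $\tr\phi^j=0$ for $0<j<r$. The \emph{cyclic locus} consists of the representations that are cyclic over some $X$.
\end{defn}

Thus the cyclic locus is the image of a map $\Psi$ from the bundle of holomorphic $r$-differentials over Teichm\"uller space. Labourie proved that $\Psi$ is an immersion, and that in rank $2$ it is a diffeomorphism onto the Hitchin component \cite{L17}. In higher rank the image has positive codimension, and he asked for a geometric understanding of it \cite[\S1.5]{L17}.

Much has been learned since about representations that are known to be cyclic. They preserve special surfaces in pseudo-Riemannian spaces \cite{Nie,RT}, which generalize the affine spheres and maximal surfaces of rank $2$ \cite{L07,Lo,CTT}, and Labourie's infinitesimal rigidity has been extended to many other cyclic Higgs bundles \cite{CTW,LZ}. These descriptions encode the cyclic condition as a differential system on a surface. To our knowledge, no numerical invariant of a general Hitchin representation was known to detect the cyclic locus without reference to the Higgs field. In this paper we show that the cyclic locus is the equality case of an inequality between an energy and an eigenvalue.

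\subsection{Energy and eigenvalues}
Let $(\V,D)$ be the flat real vector bundle of rank $n$ associated with $\rho$. Let $g$ be a Riemannian metric on $S$, with underlying Riemann surface $X$ and canonical bundle $\K$. We write $E(X,\rho)$ for the energy of the harmonic map, normalized as in \S\ref{sec:prelim}. If $\rho$ uniformizes $X$, the energy is
\[
E_0=2\pi|\chi|\,\frac{n^3-n}{6}.
\]

Our second invariant comes from a linear equation. In a holomorphic coordinate, write the metric as $g|dz|^2$. We define a real elliptic operator $L=L_{g,\rho}$ by
\begin{align*}
L\sigma&=4g^{-1}D_{\bar z}D_z\sigma &&\text{on sections of $\V$, if $n$ is odd},\\
L\sigma&=2g^{-1/2}\,\overline{D_{\bar z}\sigma} &&\text{on sections of $\K^{1/2}\otimes_\R\V$, if $n$ is even}.
\end{align*}
These are the Laplacian and the real Dirac operator twisted by $\rho$; see \S\ref{sec:prelim} for the choice of spin structure. Since $\rho$ is not orthogonal, $L$ may have positive eigenvalues, as well as non-real ones. Non-unitary twisted Laplacians are studied, for example, in \cite{Mu,NS}.

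\begin{defn}
For a real eigenvalue $\mu$ of $L$, put $\lambda=\mu$ if $n$ is odd and $\lambda=\mu^2$ if $n$ is even. Let $\Lambda(g,\rho)$ be the largest such $\lambda$, or $-\infty$ if there is none, and set
\[
W(g,\rho)=\Lambda(g,\rho)\Area(g)-2\pi|\chi|\lfloor n^2/4\rfloor .
\]
\end{defn}

The number $W$ does not change when $g$ is scaled. If $\rho$ is cyclic over $X$, we will see that the operator norm of the Higgs field defines a smooth metric $g_\phi=4\|\phi\|^2|dz|^2$. We call $(g,\rho)$ a \emph{cyclic pair} if $\rho$ is cyclic over the Riemann surface of $g$ and $g$ is a constant multiple of $g_\phi$.

\begin{thma}
Let $G$ be $\mathrm{PSp}(n,\R)$ or $\mathrm{SO}_0(m,m+1)$. For every Hitchin representation $\rho:\Gamma\to G$ and every Riemannian metric $g$ on $S$,
\begin{equation}\label{eq:main}
E(X,\rho)-E_0\leq r\,W(g,\rho),
\end{equation}
with equality if and only if $(g,\rho)$ is a cyclic pair. In particular, $\rho$ lies in the cyclic locus if and only if equality holds for some metric.
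\end{thma}

Labourie's area rigidity theorem \cite[\S1.4]{L17} says that $E(X,\rho)\geq E_0$, and that equality for some $X$ detects the Fuchsian locus. Theorem A is a sharp bound in the opposite direction, and it detects the cyclic locus. It can also be read as a lower bound for an eigenvalue, valid throughout a conformal class. In low rank it has the following consequences.

\begin{cora}
\begin{enumerate}
\item If $G$ is $\mathrm{PSp}(4,\R)$ or $\mathrm{SO}_0(2,3)$, every Hitchin representation attains equality in \eqref{eq:main}, for a metric that is unique up to scaling and isotopy.
\item A Hitchin representation into $\mathrm{SO}_0(3,4)$ comes from the Hitchin component of $\mathrm G_2$ if and only if it attains equality in \eqref{eq:main} for some metric.
\end{enumerate}
\end{cora}

\subsection{The other classical groups}
A cyclic Higgs bundle in the Hitchin section of $\mathrm{PSL}(n,\R)$, $n$ even, lies in the Hitchin section of $\mathrm{PSp}(n,\R)$. Likewise, for $m\geq3$, the cyclic locus of $\mathrm{PSO}_0(m+1,m+1)$ is that of $\mathrm{SO}_0(m,m+1)$. Theorem A therefore describes the cyclic locus in these cases too. The one classical family left is treated by our second result.

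We call $(g,\rho)$ a \emph{Fuchsian pair} if $g$ has constant curvature and $\rho$ uniformizes its Riemann surface. Metrics are given the $C^\infty$ topology.

\begin{thmb}
Let $G=\mathrm{PSL}(n,\R)$ with $n\geq3$ odd. The set of cyclic pairs has a neighbourhood on which \eqref{eq:main} holds, with equality exactly at the cyclic pairs. Moreover, in the set of all pairs $(g,\rho)$, $\rho$ Hitchin, for which equality holds in \eqref{eq:main}, the connected component containing the Fuchsian pairs is the set of cyclic pairs.
\end{thmb}

Both proofs start by differentiating an eigensection of $L$ and an eigensection on the dual bundle. When the two resulting osculating flags are transverse, they split $\V$ into planes (and one line, if $n$ is odd), and $D$ becomes tridiagonal. The structure equations resemble the Toda equations. Integrating them gives the energy of an explicit metric on $\V$, which we use as a competitor for the harmonic metric. For Theorem A we must also find an eigensection with transverse flags, however far $(g,\rho)$ is from a cyclic pair. We do this by continuation from a Fuchsian pair, using the Anosov property, a Hurwitz theorem for osculating flags, and a count of eigenvalues modulo $2$.

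\begin{remark}
The use of a Pl\"ucker formula to estimate Dirac eigenvalues is due to Ferus--Leschke--Pedit--Pinkall \cite{FLPP}. Our formula \eqref{eq:plucker} is a split-signature relative of theirs, with $W$ in the role of the Willmore energy. For a cyclic pair with $n$ odd, the eigensections and their splitting give the surfaces and Frenet frames of Nie \cite{Nie} and Rungi--Tamburelli \cite{RT}. Sharpness of \eqref{eq:main} relies on an ordering of the Toda energies proved by Dai--Li \cite{DL} and, in a Lie-theoretic form, by Sagman--To\v si\'c \cite{ST}.
\end{remark}

\begin{remark}
We prove nothing about the groups of type $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$, or about injectivity of $\Psi$. We also do not prove \eqref{eq:main} on the whole $\mathrm{PSL}(n,\R)$ Hitchin component. Our estimate requires a bound on certain angles $\theta_k$, which vanish in the setting of Theorem A but which we cannot control in general.
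\end{remark}

\begin{que}
Does \eqref{eq:main} hold, with $r=n$, for every Hitchin representation into $\mathrm{PSL}(n,\R)$?
\end{que}

\section{Preliminaries}\label{sec:prelim}
Throughout the paper, $k_0=0$ if $n$ is odd and $k_0=\frac12$ if $n$ is even, and subscripts $j,k$ run over $k_0+\mathbb Z$. We represent tensors by their coefficients in a holomorphic coordinate $z=x+iy$, and write $\partial=\partial_z$ and $\db=\partial_{\bar z}$. For a density $f|dz|^2$ we abbreviate $4\int_Sf\,dx\,dy$ to $\int f$. With this convention, Gauss--Bonnet reads $\int\partial\db\log g=4\pi|\chi|$. We will use the constants $c_j=2\pi|\chi|(m-j)(m+j+1)$, which satisfy
\begin{equation}\label{eq:c}
\begin{gathered}
c_{j-1}-c_j=4\pi j|\chi|,\qquad c_{-j-1}=c_j,\qquad c_m=0,\\
c_{-k_0}=2\pi|\chi|\lfloor n^2/4\rfloor,\qquad \sum_{j=-m}^mc_j=E_0.
\end{gathered}
\end{equation}

\subsection{Metrics on flat bundles}
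A metric $h$ on $\V$ splits the connection as $D=\nabla+\Phi$, where $\nabla$ preserves $h$ and $\Phi=\phi\,dz+\phi^*d\bar z$ is $h$-symmetric. Its energy is
\[
E(h)=\int_S|\Phi|^2dA_g=\int\tr(\phi\phi^*).
\]
Hitchin representations are irreducible \cite{L06}. By Corlette \cite{Co}, $E$ then has a minimizer, unique up to a constant factor, called the harmonic metric. The minimum is $E(X,\rho)$. For the harmonic metric, $\phi$ is holomorphic with respect to $\nabla^{0,1}$, and $(\V_\C,\nabla^{0,1},\phi)$ lies in the Hitchin section \cite{Hi}. We use the standard fact that the harmonic metric depends continuously, in $C^\infty$, on the complex structure and on $\rho$.

For even $n$, defining $\V$ requires a lift of $\rho$ to $\mathrm{SL}(n,\R)$. We fix $\K^{1/2}$ and take the lift given by the Hitchin section built from $\K^{1/2}$. The bundle $\K^{1/2}\otimes\V$ does not depend on this choice.

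\begin{lem}\label{lem:range}
Let $h$ be any metric on $\V$, and let $c$ be the supremum of $4\|\phi\|^2/g$ if $n$ is odd, or of $2\|\phi\|/\sqrt g$ if $n$ is even. Then $\langle L\sigma,\sigma\rangle_{L^2}\leq c\|\sigma\|_{L^2}^2$. Consequently, $L$ has discrete spectrum, its real eigenvalues are at most $c$, and if $c$ is an eigenvalue then it is semisimple.
\end{lem}
\begin{proof}
For odd $n$, integration by parts gives
\begin{equation}\label{eq:rangeodd}
\langle L\sigma,\sigma\rangle_{L^2}=-\int_S\langle(\nabla+\Phi)\sigma,(\nabla-\Phi)\sigma\rangle\,dA_g=\int|\phi\sigma|^2-\int_S|\nabla\sigma|^2dA_g .
\end{equation}
For even $n$, extend $h$ complex bilinearly. Since $h(\sigma,\sigma)dz$ is a global $1$-form, Stokes' theorem gives
\begin{equation}\label{eq:rangeeven}
\langle L\sigma,\sigma\rangle_{L^2}=2\re\int_Sh(D_{\bar z}\sigma,\sigma)\,dx\,dy=2\re\int_Sh(\phi^*\sigma,\sigma)\,dx\,dy .
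\end{equation}
The bound follows. For $c'>c$, the elliptic operator $L-c'$ and its adjoint are therefore injective, so $L$ has compact resolvent. Finally, the symmetric part of $L-c$ is semidefinite. Hence $L-c$ and its adjoint have the same kernel, which rules out Jordan blocks.
\end{proof}

\subsection{Cyclic Higgs bundles}\label{sec:cyclic}
Suppose that $\rho$ is cyclic over $X$. Its Higgs bundle is $\bigoplus_{j=-m}^m\K^{-j}$, with local holomorphic frame $u_j=dz^{-j}$. The Higgs field is the sum of the shift $u_j\mapsto u_{j+1}$, $j<m$, and of
\[
u_m\mapsto qu_{-m}\quad\text{if }r=n,\qquad\quad u_{m-1}\mapsto qu_{-m},\ \ u_m\mapsto qu_{-m+1}\quad\text{if }r=n-1,
\]
where $q$ is a holomorphic $r$-differential. The harmonic metric is diagonal, with $h_j=|u_j|^2=h_{-j}^{-1}$, and the real structure is $\bar u_j=h_ju_{-j}$; see \cite{Ba,CL}. Hitchin's equations are
\begin{equation}\label{eq:toda}
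\partial\db\log h_j=h_j^{-1}\big(|\phi^*u_j|^2-|\phi u_j|^2\big).
\end{equation}
Put $f_j=|\phi u_j|^2/h_j$. Let $N=m$ if $r=n$, and $N=m-1$ if $r=n-1$. The non-zero squared singular values of $\phi$ are among $f_{-k_0},\dots,f_N$, and
\begin{equation}\label{eq:trace}
\tr(\phi\phi^*)=\sum_{j=-m}^mf_j\quad\text{if }r=n,\qquad \tr(\phi\phi^*)=2\sum_{j=0}^{m-1}f_j\quad\text{if }r=n-1 .
\end{equation}
When $r=n$ we have $f_{-j-1}=f_j$ for $j<m$. When $q=0$, $\rho$ uniformizes $X$, and $f_j=\frac14(m-j)(m+j+1)g_0$, where $g_0$ is the hyperbolic metric.

The next lemma is contained in \cite[\S5]{DL}; see also \cite[\S6]{ST}. We include a short proof, which minimizes over subsets of indices as in \cite[Lemma 3.1]{DL2} and \cite[Appendix A]{ST}.

\begin{lem}\label{lem:order}
We have $f_{j-1}\geq f_j$ for $0<j\leq N$. In particular, $\|\phi\|^2=f_{-k_0}$ is smooth and positive.
\end{lem}
\begin{proof}
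For $0<j\leq N$, set $d_j=f_{j-1}-f_j$, which equals $\partial\db\log h_j$ by \eqref{eq:toda}. At the lower end, set $d_0=0$ or $d_{-1/2}=-d_{1/2}$. At the upper end, set $d_{N+1}=-d_N$ if $r=n$, and $d_{N+1}=0$ if $r=n-1$. Then
\[
\partial\db\log f_j=d_{j+1}-d_j\quad(-k_0\leq j<N),\qquad \partial\db\log f_N\geq d_{N+1}-d_N\quad\text{where }f_N>0 .
\]
Only the last inequality for $r=n-1$ needs comment. There $f_N=(h_m+|q|^2h_m^{-1})/h_{m-1}$, and convexity together with \eqref{eq:toda} gives
\[
\partial\db\log(h_m+|q|^2h_m^{-1})\geq\frac{h_m-|q|^2h_m^{-1}}{h_m+|q|^2h_m^{-1}}\,\partial\db\log h_m=\frac{(h_m-|q|^2h_m^{-1})^2}{h_{m-1}(h_m+|q|^2h_m^{-1})}\geq0 .
\]
Thus the functions $y_j=\log(f_{j-1}/f_j):S\to(-\infty,\infty]$ satisfy $\partial\db y_j\leq2d_j-d_{j-1}-d_{j+1}$ where they are finite.

Suppose that some $y_j$ takes a negative value. Minimize $\sum_{j\in I}y_j$ over all points and all sets of indices $I$. At the minimum point we may take $I=\{j:y_j<0\}$. Each maximal interval $[j',j'']$ of $I$ contributes at most $(d_{j'}-d_{j'-1})+(d_{j''}-d_{j''+1})<0$ to $\partial\db\sum_Iy_j$. This is impossible at a minimum.
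\end{proof}

\begin{prop}\label{prop:cyclic}
If $\rho$ is cyclic over $X$, then $\Lambda(g_\phi,\rho)=1$ and
\begin{equation}\label{eq:cyclicenergy}
E(X,\rho)-E_0=r\Big(\int\|\phi\|^2-c_{-k_0}\Big)=r\,W(g_\phi,\rho).
\end{equation}
If $n$ is odd or $q=0$, the eigenvalue $1$ of $L_{g_\phi,\rho}$ is algebraically simple.
\end{prop}
\begin{proof}
The frame $u_{k_0}$ defines a global section of $\K^{k_0}\otimes\V$. We have $D_{\bar z}D_zu_0=f_0u_0$ for odd $n$, and $D_{\bar z}u_{1/2}=f_{-1/2}^{1/2}\,\bar u_{1/2}$ for even $n$. By Lemma \ref{lem:order}, this says that $Lu_{k_0}=u_{k_0}$. Lemma \ref{lem:range} applies with $c=1$, so $\Lambda=1$ and this eigenvalue is semisimple.

Integrating \eqref{eq:toda} gives $\int(f_{j-1}-f_j)=4\pi j|\chi|$ for $0<j\leq N$. Hence $\int f_j=W(g_\phi,\rho)+c_j$ for $-k_0\leq j\leq N$, and \eqref{eq:cyclicenergy} follows from \eqref{eq:c} and \eqref{eq:trace}.

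Now let $L\sigma=\sigma$. For odd $n$, \eqref{eq:rangeodd} forces $\nabla\sigma=0$. Since $\K^{-j}$ has non-zero degree for $j\neq0$, $\sigma$ is a constant multiple of $u_0$. For even $n$ and $q=0$, the largest singular value of $\phi$ is simple, so \eqref{eq:rangeeven} forces $\sigma=wu_{1/2}$ with $w$ a real function. The eigenvalue equation then gives $\db w=0$, so $w$ is constant.
\end{proof}

\section{Osculating flags and energy}
Here we attach a metric on $\V$ to a suitable pair of eigensections, and we estimate its energy. The representation $\rho$ may be any Hitchin representation into $\mathrm{PSL}(n,\R)$.

\subsection{Osculating flags}
Let $\sigma\neq0$ satisfy $L\sigma=\mu\sigma$ with $\mu$ real. Put $e=\lambda g/4$ and $W_\lambda=\lambda\Area(g)-c_{-k_0}$, so that $W_\lambda\leq W(g,\rho)$. The eigenvalue equation is
\[
D_{\bar z}D_z\sigma=e\sigma\quad(n\text{ odd}),\qquad\quad D_{\bar z}\sigma=a\bar\sigma,\quad a=\tfrac12\mu\sqrt g\quad(n\text{ even}).
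\]
Define sections $\sigma_k$ of $\K^k\otimes\V$ by
\[
\sigma_{k_0}=\sigma,\qquad\sigma_{k+1}=D_z\sigma_k-k(\partial\log g)\sigma_k .
\]
Since $D$ is flat, induction on $k$ gives
\begin{equation}\label{eq:ladder}
D_{\bar z}\sigma_{k+1}\in e_k\sigma_k+\operatorname{span}(\sigma_j:k_0\leq j<k),\qquad e_k=e-\Big(\sum_{k_0\leq j\leq k}j\Big)\partial\db\log g .
\end{equation}
For even $n$, the first step uses $\partial a=\frac12a\,\partial\log g$. By \eqref{eq:c},
\begin{equation}\label{eq:ek}
\int e_k=W_\lambda+c_k .
\end{equation}
Let $F_k$ be the real subspace spanned by the real and imaginary parts of $\sigma_{k_0},\dots,\sigma_k$, with $F_k=0$ for $k<k_0$. It has dimension at most $2k+1$, and $DF_k\subset F_{k+1}$ by \eqref{eq:ladder}.

\subsection{Structure equations}
Let $\sigma'$ be an eigensection on the dual bundle $\V^*$, with eigenvalue $\mu$ if $n$ is odd and $-\mu$ if $n$ is even. We mark the objects built from $\sigma'$ with a prime; note that $e_k'=e_k$. We call $(\sigma,\sigma')$ \emph{non-degenerate} if, at every point and for $k_0\leq k\leq m$, the pairing between $F_k$ and $F'_k$ has rank $2k+1$.

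Assume this, and put $P_k=F_k\cap(F'_{k-1})^\perp$ and $P'_k=F'_k\cap F_{k-1}^\perp$. Then $\V=\bigoplus P_k$ and $\V^*=\bigoplus P'_k$ are dual splittings. The bundle $P_0$ is a line and the others are planes. As $DF_k\subset F_{k+1}$ and $DF_k'\subset F'_{k+1}$, we can write
\[
D=D^0+U+T,
\]
where $D^0$ preserves each $P_k$, $U$ maps $P_k$ to $P_{k+1}$, and $T$ maps $P_{k+1}$ to $P_k$.

Let $v_k$ be the $P_k$-component of $\sigma_k$, and put $v_{m+1}=0$. For $0<k\leq m$, define $\alpha_k$ and $\zeta_{k+1}$ by
\begin{equation}\label{eq:v}
v_{k+1}\equiv\sigma_{k+1}-\alpha_k\sigma_k+\zeta_{k+1}\bar\sigma_k\pmod{F_{k-1}}.
\end{equation}
For odd $n$, write $v_1=\sigma_1-\alpha_0\sigma_0$ and set $\zeta_1=-\alpha_0$. For even $n$, set $\alpha_{-1/2}=0$ and $\zeta_{1/2}=a$, so that $\zeta'_{1/2}=-a$. Each $\alpha_kdz$ is a global $1$-form and each $|\zeta_k|^2$ is a density. From \eqref{eq:ladder} and \eqref{eq:v} we get $U_zv_k=v_{k+1}$, and for $k>0$,
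\begin{equation}\label{eq:structure}
\begin{gathered}
U_z\bar v_k=0,\qquad D^0v_k=\gamma_k\,dz\,v_k+b_k\bar v_k,\\
\gamma_k=\alpha_k-\alpha_{k-1}+k\,\partial\log g,\qquad b_k=\zeta_k\,d\bar z-\zeta_{k+1}\,dz .
\end{gathered}
\end{equation}
Let $\varepsilon_k$ be the coefficient of $v_k$ in $T_{\bar z}v_{k+1}$. Equivalently, $\varepsilon_k=\tr(T_{\bar z}U_z|_{P_k})$. In particular, $\varepsilon_m=0$.

\begin{lem}\label{lem:plucker}
For a non-degenerate pair and $k_0\leq k\leq m$,
\begin{equation}\label{eq:plucker}
\db\alpha_k=e_k-\varepsilon_k-|\zeta_{k+1}|^2,\qquad\text{and hence}\qquad\int\big(\varepsilon_k+|\zeta_{k+1}|^2\big)=W_\lambda+c_k .
\end{equation}
In particular, $W_\lambda\geq0$.
\end{lem}
\begin{proof}
For $k>0$, apply $D_{\bar z}$ to \eqref{eq:v} and work modulo $F_{k-1}$, $\bar\sigma_k$ and $\bar v_{k+1}$. The left side becomes $\varepsilon_k\sigma_k$. On the right, $D_{\bar z}F_{k-1}\equiv0$ and $D_{\bar z}\sigma_k\equiv0$, while
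\[
D_{\bar z}\sigma_{k+1}\equiv e_k\sigma_k,\qquad D_{\bar z}\bar\sigma_k\equiv\bar\sigma_{k+1}\equiv-\bar\zeta_{k+1}\sigma_k .
\]
This gives the first identity. For $k=0$ it follows from $D_{\bar z}v_1=(e-\db\alpha_0)\sigma_0-\alpha_0(\bar v_1+\bar\alpha_0\sigma_0)$. The second identity is Stokes' theorem and \eqref{eq:ek}. The last assertion is the case $k=m$.
\end{proof}

Put
\[
p_k=(-1)^{k-k_0}\langle v_k,\bar v'_k\rangle\quad(k\geq k_0),\qquad s_k=(-1)^{k-k_0}\langle v_k,v'_k\rangle\quad(k>0),\qquad s_0=0 .
\]
Non-degeneracy gives $|p_k|\neq|s_k|$. By duality, $T$ is minus the transpose of $U'$. Pairing $T_{\bar z}v_{k+1}$ with $\bar v_k'$ and $v_k'$ and solving for $\varepsilon_k$, we find
\begin{equation}\label{eq:eps}
\varepsilon_k=\frac{p_{k+1}\bar p_k}{|p_k|^2-|s_k|^2},\qquad\varepsilon_k'=\bar\varepsilon_k\qquad(k<m).
\end{equation}

\begin{defn}
A non-degenerate pair is \emph{regular} if, everywhere and for all $k$, we have $|p_k|>|s_k|$ and $p_k=|p_k|e^{i\theta_k}$ with $|\theta_k|<\pi/4$.
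\end{defn}
The $\theta_k$ are globally defined functions, and $\theta_0=0$.

\subsection{The comparison metric}\label{sec:metric}
Let $(\sigma,\sigma')$ be regular. We define a metric $h$ for which the $P_k$ are orthogonal. On $P_0$ we set $|\sigma|^2=p_0$. For $k>0$, drop the index $k$, and use the frames $(v,\bar v)$ and $(v',\bar v')$. The sesquilinear pairing $(-1)^{k-k_0}\langle w,\bar w'\rangle$ and the connection $D^0$ have matrices
\[
B=\begin{pmatrix}p&\bar s\\ s&\bar p\end{pmatrix},\qquad A=\begin{pmatrix}\gamma\,dz&\bar b\\ b&\bar\gamma\,d\bar z\end{pmatrix},\qquad\text{with}\qquad dB=(A')^*B+BA .
\]
Let $R=\operatorname{diag}(e^{i\theta/2},e^{-i\theta/2})$, and let $M$ be the positive square root of $\left(\begin{smallmatrix}|p|&\bar s\\ s&|p|\end{smallmatrix}\right)$. Then $B=(C')^*C$, where $C=MR$ and $C'=MR^{-1}$. We declare the frame $(v,\bar v)C^{-1}$ to be unitary. The Gram matrix of $(v,\bar v)$ is then
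\begin{equation}\label{eq:gram}
C^*C=\begin{pmatrix}|p|&e^{-i\theta}\bar s\\ e^{i\theta}s&|p|\end{pmatrix},
\end{equation}
which shows that $h$ is real and independent of the coordinate. Up to sign, the dual unitary frame is $(v',\bar v')(C')^{-1}$.

\begin{lem}\label{lem:blocks}
For this metric, $\tr(\phi\phi^*)$ is the sum of the following terms.
\begin{enumerate}
\item For $k_0\leq k<m$, the blocks between $P_k$ and $P_{k+1}$ contribute $|\varepsilon_k|+\re\varepsilon_k$. Moreover, on $P_k$ we have $|U_z|^2=|\varepsilon_k|$ and $|U_z-T_{\bar z}^*|^2=2(|\varepsilon_k|-\re\varepsilon_k)$.
\item The block $P_0$ contributes $\frac14|\zeta_1-\zeta_1'|^2$.
\item For $k>0$, the block $P_k$ contributes
\[
\tfrac12\im\big((\gamma_k-\gamma'_k)\db\theta_k\big)-\tfrac12|\partial\theta_k|^2+\tfrac14\sum_{j=k,k+1}\big|e^{-i\theta_k}\zeta_j-e^{i\theta_k}\zeta'_j\big|^2 .
\]
\end{enumerate}
\end{lem}
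\begin{proof}
On $P_k$, the map $U_z$ is $v_{k+1}$ tensored with the covector dual to $v_k$. By \eqref{eq:gram}, these have squared norms $|p_{k+1}|$ and $|p_k|/(|p_k|^2-|s_k|^2)$. So $|U_z|^2=|\varepsilon_k|$ by \eqref{eq:eps}. Dually, $|T_{\bar z}|^2=|\varepsilon_k'|=|\varepsilon_k|$. The block of $\phi$ from $P_k$ to $P_{k+1}$ is $\frac12(U_z+T_{\bar z}^*)$, and the opposite block is its transpose. Since $\tr(T_{\bar z}U_z)=\varepsilon_k$, we obtain (1).

In dual unitary frames, the two connection matrices are negative adjoints of each other. Their difference is therefore twice the Hermitian part of the first. On $P_0$ the difference is $2\re((\alpha_0-\alpha'_0)dz)$, which gives (2). On $P_k$, the two matrices are $CAC^{-1}-dC\,C^{-1}$ and $C'A'(C')^{-1}-dC'(C')^{-1}$. The terms $dM\,M^{-1}$ cancel, so the diagonal block $\Phi_k$ of $\Phi$ satisfies
\begin{equation}\label{eq:Phi}
2\Phi_k=M\begin{pmatrix}\omega&\bar\beta\\ \beta&\bar\omega\end{pmatrix}M^{-1},\qquad\omega=(\gamma-\gamma')dz-i\,d\theta,\qquad\beta=e^{-i\theta}b-e^{i\theta}b' .
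\end{equation}
Its contribution is $\frac12\re(\omega_z\omega_{\bar z})+\frac14(|\beta_z|^2+|\beta_{\bar z}|^2)$, which is (3).
\end{proof}

\subsection{The energy estimate}
\begin{prop}\label{prop:energy}
If $(\sigma,\sigma')$ is regular, then $E(X,\rho)-E_0\leq nW_\lambda$. If equality holds, then $(g,\rho)$ is a cyclic pair for $r=n$.
\end{prop}
\begin{proof}
We first deal with the terms in Lemma \ref{lem:blocks} that have no sign. Let $\delta_k=\alpha_k-\alpha'_k$, so that $\gamma_k-\gamma'_k=\delta_k-\delta_{k-1}$. By \eqref{eq:plucker} and \eqref{eq:eps}, $\im\db\delta_k=-2\im\varepsilon_k$ for $k\geq k_0$. Put $\vartheta_k=\theta_{k+1}-\theta_k$, which is the argument of $\varepsilon_k$. Integrate by parts on $S$ and then sum by parts in $k$, using $\varepsilon_m=0$ and either $\theta_0=0$ or $\delta_{-1/2}=0$. The result is
\[
\frac12\sum_{k>0}\int\im\big((\delta_k-\delta_{k-1})\db\theta_k\big)=-\sum_{k=k_0}^{m-1}\int|\varepsilon_k|\,\vartheta_k\sin\vartheta_k .
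\]
Next let $Z_j=\frac12(|\zeta_j|^2+|\zeta'_j|^2)$. For every real $\theta$,
\begin{equation}\label{eq:parallelogram}
\tfrac14|e^{-i\theta}\zeta_j-e^{i\theta}\zeta_j'|^2=Z_j-\tfrac14|e^{-i\theta}\zeta_j+e^{i\theta}\zeta_j'|^2\leq Z_j .
\end{equation}
In Lemma \ref{lem:blocks}, each index $j$ with $k_0<j\leq m$ occurs in two diagonal blocks. The index $m+1$ occurs once. For even $n$ the index $\frac12$ also occurs once, and $Z_{1/2}=e$. Therefore
\begin{align*}
E(h)\leq{}&2k_0\int e+2\sum_{k=k_0}^{m-1}\int(\re\varepsilon_k+Z_{k+1})+\int Z_{m+1}\\
&-\sum_{k=k_0}^{m-1}\int|\varepsilon_k|\big(\vartheta_k\sin\vartheta_k+\cos\vartheta_k-1\big)-\frac12\sum_{k>0}\int|\partial\theta_k|^2 .
\end{align*}
Average \eqref{eq:plucker} over $\sigma$ and $\sigma'$, and use \eqref{eq:c}. This shows that the first line equals $nW_\lambda+E_0$. The second line is non-positive, because $|\vartheta_k|<\pi/2$ and $\vartheta\sin\vartheta+\cos\vartheta>1$ for $0<|\vartheta|<\pi/2$. Since $E(X,\rho)\leq E(h)$, the inequality follows.

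Suppose that equality holds. Then $h$ is harmonic, the $\theta_k$ are equal to one constant $\theta$, and \eqref{eq:parallelogram} gives $e^{-i\theta}\zeta_j+e^{i\theta}\zeta'_j=0$ for all $j$. For odd $n$, $\theta=\theta_0=0$. For even $n$, the case $j=\frac12$ gives $a\sin\theta=0$, and $a\neq0$ because $W_\lambda\geq0$. So in both cases $\theta=0$ and $b_k'=-b_k$.

The lower left entry of $dB=(A')^*B+BA$ now reads $ds_k=(\gamma_k+\gamma'_k)s_k\,dz$. Hence $s_k$ vanishes either everywhere or nowhere. As it is a section of $\K^{2k}$, which has positive degree, it vanishes everywhere. Thus $M$ is scalar. The matrix in \eqref{eq:Phi} is then Hermitian, so the $(1,0)$-form $\omega$ is real, and hence zero. Also $T_{\bar z}=U_z^*$, by Lemma \ref{lem:blocks}(1).

It follows that $\nabla=D-\Phi$ preserves the lines $\mathcal L_k=\C v_k$ and $\mathcal L_{-k}=\C\bar v_k$, and that $\nabla v_k=\gamma_k\,dz\,v_k$ for $k>0$. So $\mathcal L_{\pm k}\cong\K^{\mp k}$, and every matrix entry of $\phi$ is holomorphic. The entry from $\mathcal L_{-k}$ to $\mathcal L_k$ is $\bar v_k\mapsto\bar\zeta_kv_k$. It is a holomorphic section of $\K^{1-2k}$, so $\zeta_k=0$ for $1\leq k\leq m$. The remaining entries of $\phi$ send $\mathcal L_j$ to $\mathcal L_{j+1}$, with indices modulo $n$. Hence $\tr\phi^j=0$ for $0<j<n$, and $\rho$ is cyclic over $X$.

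It remains to identify $g$. For even $n$, the entry from $\mathcal L_{-1/2}$ to $\mathcal L_{1/2}$ has squared norm $a^2=e$. For odd $n$, $\alpha_0=0$, so the entry from $\mathcal L_0$ to $\mathcal L_1$ has squared norm $\varepsilon_0=e$. Thus $e\leq\|\phi\|^2$. Comparing our equality with \eqref{eq:cyclicenergy} gives $\int e=\int\|\phi\|^2$. Therefore $\lambda g=g_\phi$.
\end{proof}

In the orthogonal case the diagonal blocks disappear, and the constant improves to the Coxeter number.

\begin{prop}\label{prop:orth}
Let $n\geq5$ be odd, and suppose that $\rho$ preserves a symmetric form $Q$. If $\sigma'=Q(\sigma,\cdot)$ and $(\sigma,\sigma')$ is regular, then $E(X,\rho)-E_0\leq(n-1)W_\lambda$. If equality holds, then $(g,\rho)$ is a cyclic pair for $r=n-1$.
\end{prop}
\begin{proof}
The form $Q$ identifies the primed and unprimed data, and each $p_k$ is real. So $\theta_k=0$ and $\varepsilon_k>0$, and the diagonal blocks of $\Phi$ vanish. By Lemma \ref{lem:blocks} and \eqref{eq:plucker},
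\[
E(h)=2\sum_{k=0}^{m-1}\int\varepsilon_k=E_0+(n-1)W_\lambda-2\sum_{k=1}^m\int|\zeta_k|^2 .
\]
This proves the inequality.

If equality holds, then $h$ is harmonic and $\zeta_1=\dots=\zeta_m=0$. For $0<k<m$ we get $b_k=0$, and then $s_k=0$ as before. Define $\mathcal L_j$ as above for $|j|<m$, and let $\mathcal L_m=P_m\otimes\C$. These spaces are orthogonal. Since $\phi=U_z+U_{\bar z}^*$, it maps $\mathcal L_j$ to $\mathcal L_{j+1}$, with indices modulo $n-1$. So $\rho$ is cyclic over $X$. Finally $e=\varepsilon_0\leq\|\phi\|^2$, and \eqref{eq:cyclicenergy} again gives $\lambda g=g_\phi$.
\end{proof}

\section{Existence of regular pairs}
In this section, $G$ is $\mathrm{PSp}(n,\R)$ or $\mathrm{SO}_0(m,m+1)$, with invariant bilinear form $Q$. To an eigensection $\sigma$ we associate
\[
\sigma'=Q(\sigma,\cdot)\quad(n\text{ odd}),\qquad\quad\sigma'=-iQ(\sigma,\cdot)\quad(n\text{ even}),
\]
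which is an eigensection on $\V^*$ with the required eigenvalue. The sign of $Q$ is fixed in Lemma \ref{lem:fuchsian}. Our aim is the following.

\begin{prop}\label{prop:existence}
For every Hitchin representation $\rho:\Gamma\to G$ and every metric $g$, the operator $L_{g,\rho}$ has an eigensection $\sigma$, with positive eigenvalue, for which $(\sigma,\sigma')$ is regular.
\end{prop}

Choose a smooth path $(g_t,\rho_t)$, $t\in[0,1]$, of conformal metrics on $X$ and Hitchin representations into $G$, starting at the Fuchsian pair with hyperbolic metric $g_0$ and ending at $(g,\rho)$. After identifying the flat bundles smoothly, the operators $L_t$ act on a fixed bundle. We regard sections as equivariant functions on the disc $\tilde X$, so that $F_k(x)\subset\R^n$ for $x\in\tilde X$.

\subsection{Admissible eigensections}
We need these consequences of the Anosov property.

\begin{thm}[\cite{L06,GW,BPS}]\label{thm:anosov}
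A Hitchin representation $\rho$ has nested equivariant limit maps $\xi^d_\rho:\partial\Gamma\to\mathrm{Gr}_d(\R^n)$, which are jointly continuous in $\rho$ and the point. If $\rho$ preserves $Q$, then $\xi^{n-d}_\rho$ is the $Q$-orthogonal of $\xi^d_\rho$.

Suppose that $\rho_i\to\rho$ and that $\eta_i\in\Gamma$ leaves every finite set. After passing to a subsequence, there are $y^\pm\in\partial\Gamma$ such that $\rho_i(\eta_i)H_i\to\xi^d_\rho(y^+)$ whenever the $d$-planes $H_i$ converge to a complement of $\xi^{n-d}_\rho(y^-)$.
\end{thm}

The last assertion is usually stated for a constant sequence $\rho_i$. The version above follows in the same way, since the Anosov constants are locally uniform in $\rho$ and the singular subspaces converge uniformly for fixed constants; see \cite[\S\S2--3]{BPS}.

For $y\in\partial\Gamma$, put $F_k(y)=\xi^{2k+1}_\rho(y)$.

\begin{defn}
An eigensection $\sigma$ with real eigenvalue is \emph{admissible} if, for $k_0\leq k\leq m$,
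\begin{enumerate}
\item the pairing of $F_k(x)$ with $F_k(y)$ under $Q$ has rank $2k+1$, for all $x\in\tilde X$ and $y\in\partial\Gamma$;
\item the same holds for all $x,y\in\tilde X$;
\item $p_k>|s_k|$ everywhere.
\end{enumerate}
\end{defn}

Condition (2) with $x=y$ says that $(\sigma,\sigma')$ is non-degenerate. Our choice of $\sigma'$ makes every $p_k$ real, so condition (3) makes sense and says that the pair is regular.

\begin{lem}\label{lem:fuchsian}
For a suitable sign of $Q$, the eigensection $u_{k_0}$ of the Fuchsian pair $(g_0,\rho_0)$ is admissible.
\end{lem}
\begin{proof}
Let $J$ act on $\K^{-j}$ by $e^{i\pi j}$. It is real, $\nabla$-parallel, and anticommutes with $\Phi$. So $h(J\cdot,\cdot)$ is $D$-parallel, where $h$ is the harmonic metric extended complex bilinearly. By irreducibility we may take it to be $Q$. Then $F_k\otimes\C=\bigoplus_{|j|\leq k}\K^{-j}$, its $Q$-orthogonal is the sum of the other lines, and $p_k=h_k$, $s_k=0$. This gives (3).

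Along a geodesic from $x$, choose a $\nabla$-parallel unitary frame of the lines $\K^{-j}$ in which $\Phi$ is a constant real symmetric tridiagonal matrix $Y$, with positive entries next to the diagonal. Parallel transport for $D$ over a distance $l$ is $e^{-lY}$. Condition (2) asks that a principal minor of this positive definite matrix be non-zero, so it holds.

At the endpoint of the geodesic, $\xi^d$ is spanned by the eigenvectors for the $d$ largest eigenvalues of $Y$. The derivation induced by $Y$ on $\bigwedge^d\R^n$ is an irreducible matrix with non-negative entries. By Perron--Frobenius, all Pl\"ucker coordinates of $\xi^d$ in our frame are non-zero. This gives (1).
\end{proof}

\subsection{A Hurwitz lemma}
Suppose that $(t_i,\mu_i)\to(t,\mu)$ with $\mu_i$ real, and that eigensections $\sigma^i$ of $L_{t_i}$ with eigenvalues $\mu_i$ converge smoothly to $\sigma\neq0$. Consider nested subspaces $H_k\subset(\R^n)^*$ of dimensions $2k+1$, $k_0\leq k\leq m$. We say that this flag is \emph{transverse to $\sigma$} if, for all $k$ and all $x\in\tilde X$, no non-zero element of $H_k$ vanishes on $F_k(x)$.

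\begin{lem}\label{lem:hurwitz}
If flags $H^i$ are transverse to $\sigma^i$ and converge to $H$, then $H$ is transverse to $\sigma$.
\end{lem}
\begin{proof}
Since $\rho_t$ is irreducible, no non-zero real covector annihilates $\sigma$ identically. We argue by induction on $k$.

For $k=0$, let $\ell$ span $H_0$. The function $\ell(\sigma)$ solves $\partial\db\,\ell(\sigma)=e\,\ell(\sigma)$, and it does not change sign, being a limit of nowhere vanishing functions. By the strong maximum principle, it has no zeros.

Let $k>0$, with $H_{-1/2}=0$. By induction, $\R^n=F_{k-1}(x)\oplus H_{k-1}^\perp$ for every $x$. Let $\tau$ be the component of $\sigma_k$ in $H_{k-1}^\perp\otimes\C$. By \eqref{eq:ladder}, $D_{\bar z}\tau$ is a multiple of $\bar\sigma_k$ modulo $F_{k-1}$. It also lies in the constant space $H_{k-1}^\perp\otimes\C$. Therefore
\[
D_{\bar z}\tau=\kappa\bar\tau
\]
for a smooth function $\kappa$. The corresponding objects $\tau^i,\kappa^i$ converge to $\tau,\kappa$ locally uniformly. Transversality at level $k$ is equivalent to $\ell(\tau)$ having no zeros for each $\ell\in H_k\setminus H_{k-1}$.

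Fix such an $\ell$ and approximate it by $\ell^i\in H^i_k\setminus H^i_{k-1}$. The functions $w_i=\ell^i(\tau^i)$ have no zeros, and $|\db w_i|\leq c|w_i|$ on any given relatively compact disc, with $c$ independent of $i$. We apply the similarity principle of Bers and Vekua \cite{Ve}. The Cauchy transforms $\psi_i$ of $\db w_i/w_i$ over the disc are uniformly bounded, and the functions $e^{-\psi_i}w_i$ are holomorphic, uniformly bounded, and without zeros. By the theorems of Montel and Hurwitz, $\ell(\tau)$ vanishes either nowhere or everywhere on the disc. The same alternative then holds on $\tilde X$.

Suppose that $\ell(\tau)\equiv0$, and project to the $2k$-dimensional space $\R^n/(H_{k-1}+\R\ell)^\perp$. The images of $F_{k-1}(x)$ and $F_k(x)$ are the same hyperplane. As $DF_{k-1}\subset F_k$, this hyperplane is constant. It contains the images of the real and imaginary parts of $\sigma$, which contradicts irreducibility.
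\end{proof}

\begin{lem}\label{lem:clopen}
In the situation above, if the $\sigma^i$ are admissible then so is $\sigma$. If $\sigma$ is admissible, then so is $\sigma^i$ for large $i$.
\end{lem}
\begin{proof}
Assume that the $\sigma^i$ are admissible. Lemma \ref{lem:hurwitz}, applied to $H_k^i=Q(F^i_k(y),\cdot)$ with $y\in\partial\Gamma$, gives (1) for $\sigma$. In particular, each $F_k(x)$ has dimension $2k+1$. So $F^i_k(y)\to F_k(y)$ also for $y\in\tilde X$, and a second application gives (2). Condition (3) passes to the limit because non-degeneracy gives $|p_k|\neq|s_k|$.

Now assume that $\sigma$ is admissible. Conditions (1) and (3) are open, since $(\tilde X\times\partial\Gamma)/\Gamma$ and $S$ are compact. Suppose that (2) fails, along a subsequence, for some $k$ at points $(x_i,y_i)$. By equivariance we may assume that $y_i\to y$ and $x_i=\eta_i\hat x_i$, where $\eta_i\in\Gamma$ and $\hat x_i\to\hat x$ in $\tilde X$. If $\eta_i$ has a constant subsequence, we contradict (2) for $\sigma$. Otherwise, apply Theorem \ref{thm:anosov}. By (1), $F_k(\hat x)$ is a complement of $\xi^{n-2k-1}(y^-)$, and so $F^i_k(x_i)\to F_k(y^+)$. The pairing of $F_k(y^+)$ with $F_k(y)$ is then degenerate, which contradicts (1).
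\end{proof}

\subsection{Counting eigenvalues}
\begin{proof}[Proof of Proposition \ref{prop:existence}]
Admissibility is unchanged when $\sigma$ is multiplied by a non-zero real number, and a real projective space is connected. By Lemma \ref{lem:clopen}, either all or none of the non-zero sections in a given real eigenspace are admissible. In the first case we call the eigenvalue admissible.

Let $\mathcal A$ be the set of $(t,\mu)$ such that $\mu$ is a positive admissible eigenvalue of $L_t$. On $\mathcal A$, the eigenvalue is bounded above by Lemma \ref{lem:range} and bounded away from zero by Lemma \ref{lem:plucker}. Normalized eigensections with bounded eigenvalues have smoothly convergent subsequences. So Lemma \ref{lem:clopen} shows that $\mathcal A$ is compact, and that it is open in the set of all $(t,\mu)$ with $\mu$ a real eigenvalue of $L_t$.

Let $\nu(t)$ be the sum of the algebraic multiplicities of the $\mu$ with $(t,\mu)\in\mathcal A$. Fix $t_0$, and choose small disjoint discs in $\C$ centred at these eigenvalues of $L_{t_0}$. For $t$ near $t_0$, the real eigenvalues of $L_t$ in the discs are exactly its positive admissible eigenvalues. The total multiplicity in the discs is constant \cite[Chapter IV, \S3]{Ka}, and the non-real eigenvalues occur in conjugate pairs. Hence the parity of $\nu(t)$ is constant.

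At $t=0$, an admissible eigenvalue has $\lambda\geq\lfloor n^2/4\rfloor$ by Lemma \ref{lem:plucker}. Since $g_\phi=\lfloor n^2/4\rfloor g_0$, Proposition \ref{prop:cyclic} shows that the only positive candidate is the eigenvalue of $u_{k_0}$, and that it is simple. It is admissible by Lemma \ref{lem:fuchsian}. Thus $\nu(0)=1$, and $\nu(1)$ is odd.
\end{proof}

\section{The cyclic locus}
We now assemble the proofs of the results from the introduction.

\subsection{Theorem A and Corollary A}
\begin{proof}[Proof of Theorem A]
Proposition \ref{prop:existence} provides a regular pair. Apply Proposition \ref{prop:energy} in the symplectic case and Proposition \ref{prop:orth} in the orthogonal case. We obtain
\[
E(X,\rho)-E_0\leq rW_\lambda\leq rW(g,\rho),
\]
and equality forces $(g,\rho)$ to be a cyclic pair. Conversely, cyclic pairs attain equality by Proposition \ref{prop:cyclic}.
\end{proof}

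\begin{proof}[Proof of Corollary A]
By \cite{L17}, a Hitchin representation into a split simple group of rank $2$ is cyclic over exactly one point of Teichm\"uller space. Together with Theorem A, this gives (1). The groups $\mathrm G_2\subset\mathrm{SO}_0(3,4)$ share a principal $\mathfrak{sl}_2$, a highest root vector, and the Coxeter number $6$. Their cyclic loci therefore coincide. By \cite{L17} this common locus is the whole Hitchin component of $\mathrm G_2$, which gives (2).
\end{proof}

\subsection{Theorem B}
\begin{proof}[Proof of Theorem B]
Let $(g,\rho)$ be a cyclic pair, scaled so that $g=g_\phi$. By Proposition \ref{prop:cyclic}, it attains equality in \eqref{eq:main}, and $1$ is a simple eigenvalue of $L$ with eigensection $\sigma=u_0$. The Laplacian of $\V^*$ is the formal transpose of $L$, so it has the same eigenvalues and multiplicities.

Identify $\V^*$ with $\V$ by the harmonic metric. The dual connection becomes $\nabla-\Phi$, and $\sigma'=u_0$ is the dual eigensection. Both osculating flags are $\bigoplus_{|j|\leq k}\K^{-j}$, and $v_k=u_k$, $v_k'=(-1)^ku_k$. So $p_k=h_k>0$ and $s_k=0$, and the pair is regular.

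A simple real eigenvalue of a real elliptic operator stays simple and real under small perturbations, and its eigensection varies continuously in $C^\infty$. Regularity is an open condition on finitely many derivatives of $g$, $\sigma$ and $\sigma'$ over the compact surface $S$. Hence every pair near $(g,\rho)$ has a regular pair of eigensections. By Proposition \ref{prop:energy} and $W_\lambda\leq W$, it satisfies \eqref{eq:main}, with equality only if it is cyclic. This proves the first assertion, and shows that the cyclic pairs are open in the equality set.

They are also closed, because the conditions $\tr\phi^j=0$ and $g\in\R_{>0}\,g_\phi$ pass to limits by continuity of the harmonic metric. Finally, scaling $q$ to zero joins any cyclic pair, through cyclic pairs, to a Fuchsian pair, and the Fuchsian pairs form a connected set. The cyclic pairs are therefore the connected component in question.
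\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} D. Baraglia. Cyclic Higgs bundles and the affine Toda equations. \emph{Geom. Dedicata}, 174:25--42, 2015.

\bibitem{BPS} J. Bochi, R. Potrie, and A. Sambarino. Anosov representations and dominated splittings. \emph{J. Eur. Math. Soc.}, 21:3343--3414, 2019.

\bibitem{CL} B. Collier and Q. Li. Asymptotics of Higgs bundles in the Hitchin component. \emph{Adv. Math.}, 307:488--558, 2017.

\bibitem{CTT} B. Collier, N. Tholozan, and J. Toulisse. The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$. \emph{Duke Math. J.}, 168:2873--2949, 2019.

\bibitem{CTW} B. Collier, J. Toulisse, and R. Wentworth. Higgs bundle, isomonodromic leaves and minimal surfaces. arXiv:2512.07152.

\bibitem{Co} K. Corlette. Flat $G$-bundles with canonical metrics. \emph{J. Differential Geom.}, 28:361--382, 1988.

\bibitem{DL} S. Dai and Q. Li. Minimal surfaces for Hitchin representations. \emph{J. Differential Geom.}, 112:47--77, 2019.

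\bibitem{DL2} S. Dai and Q. Li. On cyclic Higgs bundles. \emph{Math. Ann.}, 376:1225--1260, 2020.

\bibitem{FLPP} D. Ferus, K. Leschke, F. Pedit, and U. Pinkall. Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates of harmonic $2$-tori. \emph{Invent. Math.}, 146:507--593, 2001.

\bibitem{GW} O. Guichard and A. Wienhard. Anosov representations: domains of discontinuity and applications. \emph{Invent. Math.}, 190:357--438, 2012.

\bibitem{Hi} N. J. Hitchin. Lie groups and Teichm\"uller space. \emph{Topology}, 31:449--473, 1992.

\bibitem{Ka} T. Kato. \emph{Perturbation theory for linear operators}. Springer, second edition, 1976.

\bibitem{L06} F. Labourie. Anosov flows, surface groups and curves in projective space. \emph{Invent. Math.}, 165:51--114, 2006.

\bibitem{L07} F. Labourie. Flat projective structures on surfaces and cubic holomorphic differentials. \emph{Pure Appl. Math. Q.}, 3:1057--1099, 2007.

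\bibitem{L17} F. Labourie. Cyclic surfaces and Hitchin components in rank 2. \emph{Ann. of Math. (2)}, 185:1--58, 2017.

\bibitem{LZ} Q. Li and J. Zhang. Infinitesimal rigidity of cyclic surfaces and alternating surfaces. arXiv:2605.10554.

\bibitem{Lo} J. Loftin. Affine spheres and convex $\mathbb{RP}^n$-manifolds. \emph{Amer. J. Math.}, 123:255--274, 2001.

\bibitem{Mu} W. M\"uller. A Selberg trace formula for non-unitary twists. \emph{Int. Math. Res. Not.}, 2011(9):2068--2109, 2011.

\bibitem{NS} F. Naud and P. Spilioti. On the spectrum of twisted Laplacians and the Teichm\"uller representation. arXiv:2205.09540.

\bibitem{Nie} X. Nie. Cyclic Higgs bundles and minimal surfaces in pseudo-hyperbolic spaces. \emph{Adv. Math.}, 436:109402, 2024.

\bibitem{RT} N. Rungi and A. Tamburelli. Para-complex geometry and cyclic Higgs bundles. arXiv:2503.01615.

\bibitem{ST} N. Sagman and O. To\v si\'c. On Hitchin's equations for cyclic $G$-Higgs bundles. arXiv preprint, 2024.

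\bibitem{Ve} I. N. Vekua. \emph{Generalized analytic functions}. Pergamon Press, 1962.

\end{thebibliography}
\end{document}
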